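\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\def\udgmod{\mbox{-\underline{gmod}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Der}{\mathcal D}
\newcommand{\Dc}{\mathcal D^c(A,H)}
\newcommand{\Tcat}{\mathcal P(A,H)}
\newcommand{\Ht}{\mathcal H^t}
\newcommand{\OH}{\mathbb O_H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tria}{\operatorname{Tria}}
\newcommand{\thick}{\operatorname{Thick}}
\newcommand{\K}{\operatorname{K}_0}

\title{Stable Cellularity by Cancellation of Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
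\maketitle

\begin{abstract}
Let $H\ne\kk$ be a finite-dimensional connected graded Hopf algebra with
top degree $\ell$. Let $A$ be a nonnegatively graded $H$-module algebra
such that $A_0$ is split semisimple and $H$-trivial, and $A_d=0$ for
$0<d<\ell$. Qi proved that every compact hopfological module is then
isomorphic in the derived category to a finite-cell module, that a window
of standard cells gives the simple objects of a bounded heart, and that
compact $K_0$ is free over $K_0(H\udgmod)$. We give an elementary proof by
induction on the least number of cells in a module having the given
object as a derived summand. The proof uses no tilting object, no
projective resolution, and no general theorem on simple-minded
collections.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
In the hopfological algebra of Khovanov~\cite{Kh} and Qi~\cite{QiHopf}, a
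module algebra $A$ over a finite-dimensional Hopf algebra $H$ has a
derived category $\Der(A,H)$, whose objects are the modules over
$B=A\#H$. Its compact objects are the direct summands of modules built
from finitely many cells. To compute the Grothendieck group, one wants to
know whether taking summands produces anything new.

We work over a field $\kk$ with the following standing hypotheses. The
Hopf algebra $H=\bigoplus_{d=0}^{\ell}H_d$ is graded and
finite-dimensional, with $H_0=\kk$, $H_\ell\ne0$ and $\ell\ge1$. The
$H$-module algebra $A=\bigoplus_{d\ge0}A_d$ is graded, $A_0$ is
finite-dimensional and split semisimple, and $H$ acts trivially on $A_0$.
Fix primitive idempotents $e_x\in A_0$, $x\in X$, one for each
isomorphism class of simple $A_0$-modules. A \emph{cell of degree $d$} is
a grading shift $q^dP_x$ of $P_x=Ae_x$, generated in degree $d$. A
$B$-module is \emph{finite-cell} if it has a finite filtration whose
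subquotients are cells. We denote by $\Dc$ the compact derived category,
and by $\Tcat$ the full subcategory of objects isomorphic to finite-cell
modules.

\subsection{The connected-Hopf theorem}
A collection of objects in a triangulated category is
\emph{simple-minded} if their endomorphism rings are division rings,
there are no nonzero morphisms between distinct members, and
$\Hom(S,S'[n])=0$ for all members $S,S'$ and all $n<0$. We write $\tria$
and $\thick$ for the triangulated and thick closures. Our purpose is to
reprove the main result of~\cite{QiStable}.

\begin{thm*}[{Qi \cite[Theorems 4.10 and 6.4]{QiStable}}]
Assume the gap condition
\begin{equation}\label{eq:gap}
 A_d=0\qquad(0<d<\ell),
\end{equation}
and put $\mathcal S=\{q^{-r}P_x: x\in X,\ 0\le r<\ell\}$.
\begin{enumerate}
\item[(i)] $\Tcat=\Dc$. Hence $\Tcat$ is idempotent complete.
\item[(ii)] There is a bounded $t$-structure on $\Dc$ whose heart has
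finite length and has the members of $\mathcal S$ as its simple objects.
\item[(iii)] $\mathcal S$ is simple-minded, and
$\tria(\mathcal S)=\thick(\mathcal S)=\Dc$.
\item[(iv)] $\K(\Dc)$ is free over $\OH=\K(H\udgmod)$ with basis
$\{[P_x]\}_{x\in X}$.
\end{enumerate}
\end{thm*}

In~\cite{QiStable} the algebra $A$ is also taken to be locally finite,
which we shall not need. The gap cannot be dropped
\cite[Section~6]{QiStable}.

\subsection{The proof and earlier work}
The proof in~\cite{QiStable} starts with the collection $\mathcal S$. It
obtains thick generation from Yamaura's tilting theorem~\cite{Ya}, and
the vanishing of negative extensions from the socles of all the syzygies
of $\kk$. The $t$-structure and closure under summands are then supplied
by a general theorem on simple-minded collections, quoted there from
Koenig--Yang~\cite{KY} and Schn\"urer; see also
Keller--Nicol\'as~\cite{KN}.

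We start instead with a nonzero compact object $M$, and choose a
finite-cell module $F\cong M\oplus N$ with as few cells as possible.
Let $v$ generate the first cell of lowest degree in $F$, and let
$\Lambda$ be the integral of $H$. If $\Lambda v$ were nonzero, dividing
$F$ by $A\Lambda v$ would remove a cell and keep $M$ as a summand. So
$\Lambda v=0$. Then $Hv$ contains an invariant of degree low enough for
the gap to apply, and this lets us remove a cell from $M$ itself
(Proposition~\ref{prop:peel}). Cellularity, the truncation triangles and
the composition series in the heart are three inductions on this one
step. Simple-mindedness and generation by $\mathcal S$ come last, as
consequences.

Two ingredients are borrowed. The cancellation of a cell in
Lemma~\ref{lem:cancel} is adapted from Schn\"urer's work on positive DG
algebras \cite[Section~4]{Sch}. Dugas \cite[Section~2]{Du} uses a similar
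shortening of filtrations to show that the extension closure of a set of
orthogonal bricks is closed under summands. The idea of applying $H$ to
the lowest degree of a module is taken from \cite[Section~5]{QiStable},
where it proves a separate theorem on literal filtrations when $A_\ell$
also vanishes. What we add is the minimal choice of $F$ and the
cancellation along the null-homotopic map defined by $\Lambda v$.
Together they make a cell-by-cell argument work for every $H$ without
assuming $A_\ell=0$.

\subsection{Organization}
Section~\ref{sec:prelim} states the foundational facts that we quote,
none of which involves the gap. Section~\ref{sec:cell} contains the
cancellation argument and proves (i). Section~\ref{sec:t} proves (ii) and
(iii), and Section~\ref{sec:K0} proves (iv).

\section{Preliminaries in hopfological algebra}\label{sec:prelim}

\subsection{Invariants and the derived category}
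All modules are graded, all maps have degree zero, and
$(q^dM)_i=M_{i-d}$. Put $H_+=\bigoplus_{d>0}H_d$, and let $M^H$ be the
space of invariants, that is, of vectors killed by $H_+$. The space $H^H$
of left integrals is one-dimensional \cite[Theorem~2.1.3]{Mo} and
contains $H_\ell$. Thus
\begin{equation}\label{eq:integral}
 H^H=H_\ell=\kk\Lambda .
\end{equation}
Because $H$ acts trivially on $A_0$, the actions of $H$ and $A_0$ on a
$B$-module $M$ commute, and $e_xM$ is an $H$-submodule. For the same
reason $P_x$ is a $B$-module with invariant generator $e_x$, and $A$ is a
finite direct sum of copies of the $P_x$. Evaluation at the generator
gives
\begin{equation}\label{eq:HomB}
 \Hom_B(q^dP_x,M)=(e_xM)^H_d .
\end{equation}

We abbreviate $\Der(A,H)$ to $\Der$ and use the graded versions of the
following facts from~\cite{QiHopf}.
\begin{enumerate}
\item[(H1)] The homotopy category and its localization $\Der$ are
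triangulated, and $H\udgmod$ acts on them by tensor product. The shifts
are
\[
 M[1]=q^{-\ell}M\otimes(H/\kk\Lambda),\qquad M[-1]=M\otimes H_+ .
\]
A short exact sequence of $B$-modules that splits over $A$ gives a
distinguished triangle. The cone of a $B$-map $f:M\to N$ fits into an
exact sequence $0\to N\to\Cone(f)\to M[1]\to0$
\cite[Sections~3 and~4]{QiHopf}.

\item[(H2)] Morphisms out of a cell are the same in the homotopy category
and in $\Der$. In terms of \eqref{eq:HomB},
\[
 \Hom_{\Der}(q^dP_x,M)=(e_xM)^H_d\big/\Lambda(e_xM)_{d-\ell}
\]
\cite[Proposition~5.10, Corollaries~6.8 and~6.10]{QiHopf}.

\item[(H3)] $\Dc$ is the thick closure of the set of all cells
\cite[Proposition~7.6 and Corollary~7.15]{QiHopf}.

\item[(H4)] As a graded $H$-module, $M\otimes H$ is isomorphic to the same
graded space with $H$ acting on the second factor only
\cite[Proposition~2.1]{QiHopf}.
\end{enumerate}
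Since $\Der$ has arbitrary direct sums, idempotents split in $\Der$
\cite[Proposition~3.2]{BN}, and hence in $\Dc$.

\subsection{Finite-cell modules}
A \emph{cell filtration of length $n$} is a chain of $B$-submodules
\begin{equation}\label{eq:filtration}
 0=F^0\subset F^1\subset\cdots\subset F^n=F,\qquad
 F^i/F^{i-1}\cong q^{d_i}P_{x_i}.
\end{equation}
The cell degrees $d_i$ may occur in any order. Cells are projective over
$A$, so each step splits over $A$ and gives a distinguished triangle.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $F$ is finite-cell with cell degrees in $[s,t]$, then
$F[1]$ and $F[-1]$ are finite-cell, with cell degrees in $[s-\ell,t-1]$
and $[s+1,t+\ell]$ respectively.
\item[(ii)] $\Tcat$ is a triangulated subcategory of $\Dc$, and each
compact object is a direct summand in $\Der$ of a finite-cell module.
\end{enumerate}
\end{lem}

\begin{proof}
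A homogeneous basis of a finite-dimensional $H$-module $V$, listed by
decreasing degree, filters $V$ by shifts of $\kk$. So $F\otimes V$ is
finite-cell, and its cell degrees are sums of a cell degree of $F$ and a
degree occurring in $V$. With (H1) this gives (i).

By (H2) and the five lemma applied along \eqref{eq:filtration}, every
morphism in $\Der$ out of a finite-cell module is represented by a
$B$-map. The cone of a $B$-map between finite-cell modules is finite-cell
by (H1) and (i). Hence $\Tcat$ is the triangulated closure of the cells.
The summands of its objects form its thick closure, which is $\Dc$ by
(H3).
\end{proof}

\section{Stable cellularity}\label{sec:cell}
From now on we assume the gap condition \eqref{eq:gap}.

\subsection{Cancelling a cell}
The gap is used only through the following form of Schur's lemma.

\begin{lem}\label{lem:schur}
If $d<d'+\ell$, then
\[
 \Hom_{\Der}(q^dP_x,q^{d'}P_y)=\Hom_B(q^dP_x,q^{d'}P_y)=
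 \begin{cases}
 \kk\cdot\mathrm{Id},&(d,x)=(d',y),\\
 0,&\text{otherwise.}
 \end{cases}
\]
\end{lem}

\begin{proof}
The denominator in (H2) vanishes because $A_{d-d'-\ell}=0$, so both
spaces equal $(e_xAe_y)^H_{d-d'}$. By \eqref{eq:gap} this is zero unless
$d=d'$, in which case it is $e_xA_0e_y=\delta_{xy}\kk e_x$.
\end{proof}

Let $F$ have the cell filtration \eqref{eq:filtration}. Call a nonzero
$B$-map $g:q^dP_x\to F$ \emph{cancellable} if $d<d_i+\ell$, where $i$ is
the least index with $\operatorname{Im}g\subseteq F^i$. Such a map is
allowed to be zero in $\Der$.

\begin{lem}\label{lem:cancel}
The cone of a cancellable map is isomorphic in $\Der$ to a module with a
cell filtration of length $n-1$.
\end{lem}

\begin{proof}
The induced map $q^dP_x\to F^i/F^{i-1}$ is nonzero, so it is an
isomorphism by Lemma~\ref{lem:schur}. Thus $g$ is injective and
$F^i=F^{i-1}\oplus\operatorname{Im}g$. The images of the $F^k$ with
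$k\ne i$ form a cell filtration of $F/\operatorname{Im}g$ of length
$n-1$. In particular this quotient is projective over $A$, so by (H1) it
is a cone of $g$.
\end{proof}

\subsection{Induction on the number of cells}

\begin{defn}
For $M\in\Dc$, let $c(M)$ be the least $n$ such that $M$ is a direct
summand in $\Der$ of a module with a cell filtration of length $n$. Put
\[
 \nu(M)=\inf\{d:\Hom_{\Der}(q^dP_x,M)\ne0\text{ for some }x\in X\},
 \qquad \inf\emptyset=+\infty .
\]
\end{defn}

The number $c(M)$ exists by Lemma~\ref{lem:basic}(ii), and it is zero
exactly when $M\cong0$.

\begin{prop}\label{prop:peel}
Let $M\in\Dc$ be nonzero. Then $\nu(M)$ is an integer, and every nonzero
morphism $f:q^{\nu(M)}P_x\to M$ satisfies
\[
 c(\Cone(f))<c(M).
\]
\end{prop}

\begin{proof}
Fix an isomorphism $F\cong M\oplus N$ in $\Der$, where $F$ has a cell
filtration \eqref{eq:filtration} of length $n=c(M)\ge1$. Minimality of
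$n$ has the following consequence:
\begin{equation}\label{eq:minimal}
 \text{the $M$-component of a cancellable map is nonzero in $\Der$.}
\end{equation}
Indeed, a morphism $(0,g')$ into $M\oplus N$ has cone
$M\oplus\Cone(g')$. If it were represented by a cancellable map,
Lemma~\ref{lem:cancel} would give $c(M)\le n-1$.

Put $b=\min_i d_i$. Then $F$ vanishes in degrees below $b$, so
$\nu(M)\ge b$. Note also that every nonzero $B$-map into $F$ from a cell
of degree less than $b+\ell$ is cancellable. Let $j$ be the
\emph{first} index with $d_j=b$, put $y=x_j$, and lift the generator of
$F^j/F^{j-1}$ to a vector $v\in e_yF^j$ of degree $b$.

\smallskip
\emph{Step 1: $\Lambda v=0$.}
The vector $\Lambda v\in e_yF$ is invariant. It lies in $F^{j-1}$,
because $H_+$ kills the generator of a cell. If it is nonzero, it defines
by \eqref{eq:HomB} a nonzero $B$-map $q^{b+\ell}P_y\to F$ with image in
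$F^{j-1}$. This map is cancellable, since $d_i>b$ for all $i<j$. But it
is zero in $\Der$ by (H2), contradicting \eqref{eq:minimal}.

\smallskip
\emph{Step 2: $\nu(M)<b+\ell$.}
By Step 1 and \eqref{eq:integral}, the nonzero $H$-module
$Hv\subseteq e_yF$ has top degree $d<b+\ell$. A nonzero vector of degree
$d$ in $Hv$ is invariant, so it defines a cancellable map $q^dP_y\to F$.
By \eqref{eq:minimal}, $\nu(M)\le d$. In particular $\nu(M)$ is an
integer.

\smallskip
\emph{Step 3: the cone of $f$.}
Represent $(f,0):q^{\nu(M)}P_x\to M\oplus N$ by a $B$-map into $F$. This
map is nonzero, hence cancellable by Step 2. Its cone is
$\Cone(f)\oplus N$, so Lemma~\ref{lem:cancel} gives
$c(\Cone(f))\le n-1$.
\end{proof}

\begin{cor}\label{cor:cellular}
$\Tcat=\Dc$, and this category is idempotent complete.
\end{cor}

\begin{proof}
We show that $M\in\Tcat$ by induction on $c(M)$. For $M\ne0$,
Proposition~\ref{prop:peel} gives a distinguished triangle
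\begin{equation}\label{eq:peel}
 q^{\nu(M)}P_x\xrightarrow{\ f\ }M\longrightarrow M'\longrightarrow
 q^{\nu(M)}P_x[1],\qquad f\ne0,\quad c(M')<c(M).
\end{equation}
By induction $M'\in\Tcat$, so $M\in\Tcat$ by Lemma~\ref{lem:basic}(ii).
We have already noted that idempotents split in $\Dc$.
\end{proof}

\section{The \texorpdfstring{$t$}{t}-structure and the simple-minded window}
\label{sec:t}
We use only the definition and the elementary properties of
$t$-structures \cite[Section~1.3]{BBD}.

\subsection{The bounded \texorpdfstring{$t$}{t}-structure}
Let $\Der^{\le0}$ be the smallest strictly full subcategory of $\Dc$ that
is closed under extensions and contains $0$ and all cells of degree at
most $0$. Its right orthogonal in $\Dc$ is
\[
 \Der^{\ge1}=\{M\in\Dc:\nu(M)>0\}.
\]
Put $\Der^{\ge0}=\Der^{\ge1}[1]$.

\begin{prop}\label{prop:t}
The pair $(\Der^{\le0},\Der^{\ge0})$ is a bounded $t$-structure on $\Dc$.
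\end{prop}

\begin{proof}
We have $\Hom(\Der^{\le0},\Der^{\ge1})=0$ by definition.
Lemma~\ref{lem:basic}(i) gives $\Der^{\le0}[1]\subseteq\Der^{\le0}$, and
passing to orthogonals gives $\Der^{\ge1}[-1]\subseteq\Der^{\ge1}$.

Write $\mathcal U*\mathcal V$ for the class of objects $M$ admitting a
triangle $U\to M\to V\to U[1]$ with $U\in\mathcal U$ and
$V\in\mathcal V$. This operation is associative by the octahedral axiom.
We prove $M\in\Der^{\le0}*\Der^{\ge1}$ by induction on $c(M)$. If
$\nu(M)>0$, then $M\in\Der^{\ge1}$. Otherwise the first term of
\eqref{eq:peel} lies in $\Der^{\le0}$, and the inductive hypothesis for
$M'$ gives
\[
 M\in\Der^{\le0}*\Der^{\le0}*\Der^{\ge1}=\Der^{\le0}*\Der^{\ge1}.
\]

For boundedness, represent $M$ by a finite-cell module $F$, using
Corollary~\ref{cor:cellular}. By Lemma~\ref{lem:basic}(i), for large $n$
the cell degrees of $F[n]$ are negative and those of $F[-n]$ are
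positive. Then $F[n]\in\Der^{\le0}$, and $F[-n]\in\Der^{\ge1}$ by (H2).
\end{proof}

\subsection{The simple objects of the heart}
Write $\Ht=\Der^{\le0}\cap\Der^{\ge0}$ for the heart. Recall that
$\mathcal S$ consists of the cells of degree $d$ with $-\ell<d\le0$.
Lemma~\ref{lem:schur} therefore applies to any two members of
$\mathcal S$, in either order.

\begin{thm}\label{thm:heart}
Every object of $\Ht$ has finite length, and $\mathcal S$ is a complete
set of pairwise nonisomorphic simple objects of $\Ht$.
\end{thm}

\begin{proof}
First, $\mathcal S\subseteq\Ht$. Let $S=q^dP_x$ with $-\ell<d\le0$. Then
$S\in\Der^{\le0}$. By (H4) and \eqref{eq:integral}, the invariants of
$S\otimes H$ lie in degrees at least $d+\ell>0$. The same holds for its
submodule $S[-1]=S\otimes H_+$, so $S[-1]\in\Der^{\ge1}$ by (H2).

Next, every nonzero $M\in\Ht$ satisfies
\begin{equation}\label{eq:window}
 -\ell<\nu(M)\le0 .
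\end{equation}
The upper bound holds because $\Der^{\le0}\cap\Der^{\ge1}=0$. For
$d\le-\ell$, Lemma~\ref{lem:basic}(i) gives $q^dP_x[-1]\in\Der^{\le0}$.
As $M[-1]\in\Der^{\ge1}$, we get $\Hom_{\Der}(q^dP_x,M)=0$, which is the
lower bound. Thus the nonzero morphism $f$ in \eqref{eq:peel} has its
source in $\mathcal S$.

Apply this to a nonzero subobject $M\subseteq S$ in $\Ht$, where
$S\in\mathcal S$. We obtain a nonzero composite
$S'\to M\hookrightarrow S$ with $S'\in\mathcal S$. It is an isomorphism
by Lemma~\ref{lem:schur}, so $M=S$. Hence the members of $\mathcal S$ are
simple. They are pairwise nonisomorphic by the same lemma.

Finally, let $M\in\Ht$ be any nonzero object. The morphism $f$ in
\eqref{eq:peel} is nonzero with simple source, so it is a monomorphism in
$\Ht$. Its cone $M'$ is therefore its cokernel in $\Ht$. Since
$c(M')<c(M)$, induction gives a finite composition series of $M$ with all
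factors in $\mathcal S$.
\end{proof}

\begin{cor}\label{cor:simple-minded}
The collection $\mathcal S$ is simple-minded, and
\[
 \tria(\mathcal S)=\thick(\mathcal S)=\Dc=\Tcat .
\]
The categories $\Der^{\le0}$, $\Ht$ and $\Der^{\ge0}$ are the extension
closures of the objects $S[n]$, $S\in\mathcal S$, with $n\ge0$, $n=0$ and
$n\le0$ respectively.
\end{cor}

\begin{proof}
Objects of a heart have no negative extensions, and the other two
conditions for simple-mindedness are Lemma~\ref{lem:schur}. By
boundedness, each compact object is a finite iterated extension of its
shifted cohomology objects. By Theorem~\ref{thm:heart}, each cohomology
object is a finite iterated extension of members of $\mathcal S$.
Together with Corollary~\ref{cor:cellular}, this gives the remaining
assertions.
\end{proof}

\section{The Grothendieck group}\label{sec:K0}
The simple graded $H$-modules are the shifts of $\kk$, and graded
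projective $H$-modules are free. The stable category of
finite-dimensional graded $H$-modules therefore has Grothendieck ring
\[
 \OH=\mathbb Z[q,q^{-1}]/(\dim_qH),\qquad
 \dim_qH=\sum_d(\dim_\kk H_d)\,q^d .
\]
It acts on $\K(\Dc)$ by tensor product, with $q$ acting as the grading
shift.

\begin{thm}\label{thm:K0}
The classes of the members of $\mathcal S$ form a $\mathbb Z$-basis of
$\K(\Dc)$, and
\[
 \K(\Dc)\cong\bigoplus_{x\in X}\OH[P_x]
\]
is a free $\OH$-module on the classes $[P_x]$.
\end{thm}

\begin{proof}
Since the $t$-structure is bounded, the alternating sum of cohomology
objects is inverse to the natural map $\K(\Ht)\to\K(\Dc)$. The first
assertion now follows from Theorem~\ref{thm:heart} and the
Jordan--H\"older theorem.

The spaces $H_0$ and $H_\ell$ are one-dimensional, so $q^{-\ell}\dim_qH$
is a monic polynomial of degree $\ell$ in $q^{-1}$ with constant term
$1$. Hence $1,q^{-1},\dots,q^{-(\ell-1)}$ is a $\mathbb Z$-basis of
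$\OH$. The $\OH$-linear map
\[
 \bigoplus_{x\in X}\OH\longrightarrow\K(\Dc),\qquad
 (a_x)_x\longmapsto\sum_x a_x[P_x],
\]
thus carries a $\mathbb Z$-basis bijectively to a $\mathbb Z$-basis, and
so is an isomorphism.
\end{proof}

\end{document}
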